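\documentclass[a4paper,11pt,reqno]{amsart}

\usepackage{a4wide}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\TT}{\mathbb{T}}
\newcommand{\Tmin}{T_{\min}}
\newcommand{\pair}[2]{\langle #1,#2\rangle}
\DeclareMathOperator{\vol}{vol}
\DeclareMathOperator{\Vol}{Vol}
\DeclareMathOperator{\inte}{int}
\DeclareMathOperator{\conv}{conv}
\DeclareMathOperator{\spn}{span}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\begin{document}

\title[Sharp systolic inequalities for toric contact manifolds]
{Sharp systolic inequalities for good toric contact manifolds and lattice points in the Reeb cone}
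\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The systolic ratio of a contact form compares its shortest Reeb period with its volume. It is
unbounded on every closed contact manifold. We show that toric symmetry restores a sharp bound in
all dimensions, with no convexity or index assumption. For invariant contact forms on good toric
contact manifolds we prove that
\begin{itemize}
\item the systolic ratio is at most $1$, with equality only for the round sphere;
\item its supremum on a given manifold is the inverse of the volume of an explicit polyhedral
region, determined by the lattice points in the Reeb cone;
\item this supremum is at most $1/2$ except on the sphere, and tends to zero as the number of edges
of the moment cone grows.
\end{itemize}
\end{abstract}

\maketitle

\section{Introduction}

A good toric contact manifold is a closed connected contact manifold of dimension $2n+1\geq 3$ with
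an effective action of $\TT^{n+1}=\RR^{n+1}/\ZZ^{n+1}$ that contains a Reeb flow. Examples include
standard spheres and lens spaces, prequantizations of toric symplectic manifolds and links of
isolated toric singularities. Such a manifold $(M_C,\xi_C)$ is determined by its moment cone
$C\subset\RR^{n+1}$, a strictly convex rational polyhedral cone (cf. Definition~\ref{def:good}).
The standard sphere corresponds to a \emph{unimodular} cone, i.e. one generated by a basis of
$\ZZ^{n+1}$.

The $\TT^{n+1}$-invariant contact forms on $(M_C,\xi_C)$ make up an infinite dimensional space: they
correspond to star-shaped hypersurfaces in $C$. This paper compares the shortest period
$\Tmin(\alpha)$ of a closed Reeb orbit of such a form $\alpha$ with its volume
$\vol(\alpha)=\int\alpha\wedge(d\alpha)^n$.

\begin{definition}
The \emph{systolic ratio} of $\alpha$ is
\[
\rho(\alpha)=\frac{\Tmin(\alpha)^{n+1}}{\vol(\alpha)}\,.
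\]
The \emph{systolic constant} $\rho(C)$ is the supremum of $\rho(\alpha)$ over all invariant contact
forms $\alpha$ on $(M_C,\xi_C)$.
\end{definition}

The contact systolic ratio was introduced by \'Alvarez Paiva and Balacheff~\cite{APB}. The following
results about it are the closest to ours.
\begin{itemize}
\item Without further assumptions it is unbounded on every closed contact manifold, by
Abbondandolo, Bramham, Hryniewicz and Salom\~ao~\cite{ABHS} in dimension three and by
Sa\u{g}lam~\cite{Saglam} in general.
\item Zoll forms, whose Reeb flow is a free circle action, are local maximizers~\cite{AB}. They are
global maximizers among the forms invariant under their own flow~\cite{APB}.
\item Viterbo conjectured that $\rho\leq 1$ on convex hypersurfaces. This is false~\cite{HO}, but
it holds in a strong form for monotone toric domains~\cite{GHR,CGH}.
\item In dimension three, symmetry gives bounds on further manifolds. Vialaret proved a systolic
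inequality for invariant forms on Seifert bundles with non-zero Euler number~\cite{Vialaret1}, and
a sharp one for tight invariant forms on non-trivial principal circle bundles over
$S^2$~\cite{Vialaret2}.
\end{itemize}

Most good toric contact manifolds have no invariant Zoll form, so these results leave two questions.
Is $\rho(C)$ bounded independently of $C$? What is its value for a given $C$? As far as we know,
both were open for all $n\geq2$. We answer the first one as follows.

\begin{theorem}\label{thm:universal}
Every invariant contact form $\alpha$ on a good toric contact manifold $(M_C^{2n+1},\xi_C)$ satisfies
\[
\Tmin(\alpha)^{n+1}\leq\vol(\alpha)\,.
\]
Equality holds if and only if $C$ is unimodular and $\alpha$ is a multiple of the round form on
$S^{2n+1}$. Moreover, every ball of radius $R$ with $\pi R^2<\Tmin(\alpha)$ embeds symplectically in
$\big(\,]0,1[\,\times M_C,\,d(t\alpha)\big)$.
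\end{theorem}

To answer the second question, consider the lattice points in the Reeb cone,
\[
I(C)=\{v\in\ZZ^{n+1}: \pair{v}{x}>0\ \text{for all}\ x\in C\setminus\{0\}\}\,.
\]
They generate the $1$-periodic Reeb flows contained in the torus. Define
\begin{equation}\label{eq:h}
h(x)=\min_{v\in I(C)}\pair{v}{x}\,,\qquad
\Omega_C=\{x\in C: h(x)\leq1\}\,,\qquad
V(C)=\Vol(\Omega_C)\,,
\end{equation}
where $\Vol$ is $(n+1)!$ times the Lebesgue measure. The region $\Omega_C$ is a finite union of
rational polytopes, and Lemma~\ref{lem:finite} makes the computation of $V(C)$ a finite one.

\begin{theorem}\label{thm:constant}
For every good cone $C$,
\[
\rho(C)=\frac{1}{V(C)}\,.
\]
The supremum is attained if and only if some $v\in I(C)$ generates a free circle action on $M_C$.
The maximizers are then the multiples of the corresponding Zoll form.
\end{theorem}

The proofs turn closed Reeb orbits into lattice points. By the argument of~\cite{APB}, each
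$v\in I(C)$ produces a closed orbit of $\alpha$, and this forces the star-shaped region of $\alpha$
to contain the pyramid $\{x\in C:\pair{v}{x}\leq\Tmin(\alpha)\}$. In Section~\ref{sec:constant} we
show that there is no other constraint, because a smoothing of the union of these pyramids has no
shorter orbit. A single pyramid can have arbitrarily small volume. In Section~\ref{sec:universal}
we find a large one by building $v$ along a flag of faces of $C$.

In dimension three the volume $V(C)$ can be read off a continued fraction.

\begin{corollary}\label{cor:lens}
Let $0<q<p$ be coprime and let $p/q=[b_1,\ldots,b_\ell]$, $b_i\geq2$, be the Hirzebruch--Jung
expansion. The systolic constant of the standard contact lens space $L(p,q)$ is
\[
\frac{1}{2+\sum_{i=1}^\ell(b_i-2)}\,.
\]
\end{corollary}

\noindent The denominator is the multiplicity of the cyclic quotient singularity with link
$L(p,q)$. The cases $q=1$ and $q=p-1$ are principal circle bundles over $S^2$, the setting
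of~\cite{Vialaret2}.

Our last result improves Theorem~\ref{thm:universal} when $M_C$ is not the sphere. Let $r(C)$ be
the number of edges of $C$. It equals the total Betti number of the quotient of $M_C$ by any
periodic Reeb flow in the torus (see e.g.~\cite{AM2}), and it equals $b_2(M_C)+3$ in dimension five.

\begin{theorem}\label{thm:topology}
Let $C\subset\RR^{n+1}$ be a good cone.
\begin{enumerate}
\item If $C$ is not unimodular, then $\rho(C)\leq1/2$.
\item $\rho(C)\leq (n+1)2^{n+1}/r(C)$.
\end{enumerate}
\end{theorem}

\begin{remark}
The bound in (1) is attained in dimensions three and five, by the unit cosphere bundles of $S^2$
and $S^3$. We do not claim that the constant in (2) is optimal. The order $1/r(C)$ cannot be
improved in dimension five, see subsection~\ref{ss:many}.
\end{remark}

\begin{remark}
Our results do not cover the toric contact manifolds whose torus contains no Reeb flow, such as the
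unit cosphere bundle of $\TT^{n+1}$. For fiberwise convex invariant forms on that manifold,
a systolic inequality is proved in~\cite{APBT}.
\end{remark}

\subsection{Example}

Consider the Gorenstein toric contact structures on $S^2\times S^3$ with toric diagrams
\[
D_p=\conv\big((0,0),(1,0),(p,p),(0,1)\big)\,,\qquad p\geq1\,.
\]
We refer to~\cite{AM1} for this family, and to~\cite{AMM} for toric diagrams and their periodic Reeb
flows. The set $I(C)$ consists of the interior lattice points of the cone over $D_p\times\{1\}$.
With $s=x_1+x_2$, the moment cone is
\[
C=\{x_3\geq0\,,\ x_1+x_3\geq0\,,\ x_2+x_3\geq0\,,\ ps+x_3\geq0\}\,.
\]

Let $p\geq2$. Joining $(1,0)$ and $(0,1)$ to the points $(j,j)$ gives a unimodular triangulation of
$D_p$. It shows that every element of $I(C)$ is the sum of some $(j,j,1)$, $1\leq j\leq p-1$, and a
vector that is non-negative on $C$. Hence
\[
h(x)=\min\{s+x_3\,,\ (p-1)s+x_3\}\,.
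\]
For fixed $s$ and $x_3$, the coordinate $x_1$ runs over an interval of length $s+2x_3$. The level
set $\{h=1\}$ therefore consists of two trapezoids. The one over $0\leq s\leq1$ has parallel sides
$2$ and $1$, and the one over $-1\leq s\leq0$ has parallel sides $2p-1$ and $2$. Both lie at
lattice distance one from the origin, so
\[
V(C)=3+(2p+1)=2p+4\,.
\]
For $p=1$ the vector $(1,1,2)$ generates a free action and $V(C)=2$. Since a maximizer exists exactly
when $h$ is linear (Theorem~\ref{thm:constant2}), we obtain the following table.
\[
\begin{array}{|c|c|c|c|c|c}\hline
p & \quad1\quad & \quad2\quad & \quad3\quad & \quad4\quad & \cdots\\ \hline
\rho(C) & 1/2 & 1/8 & 1/10 & 1/12 & \cdots\\ \hline
\text{attained} & \text{yes} & \text{yes} & \text{no} & \text{no} & \cdots\\ \hline
\end{array}
\]

\section{Cone geometry}\label{sec:cones}

In this section $C\subset\RR^{n+1}$ is any strictly convex rational polyhedral cone with non-empty
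interior, and $\nu_1,\ldots,\nu_d$ are the primitive inward normals of its facets. Both $\{0\}$ and
$C$ count as faces. The \emph{generator} of an edge is its primitive lattice vector. We call a vector
$v$ \emph{positive on} a face $G$ if $\pair{v}{x}>0$ for all $x\in G\setminus\{0\}$.

The \emph{lattice of} $G$ is $\spn G\cap\ZZ^{n+1}$. It is a direct summand of $\ZZ^{n+1}$, so every
integral linear function on it is given by a vector in $\ZZ^{n+1}$. On $\spn G$ we normalize the
volume $\Vol$ so that a unimodular simplex has volume $1$, and we put
\[
V(G)=\Vol(\Omega_C\cap G)\,.
\]
For $v\in I(C)$ we write $\Delta_v=\{x\in C:\pair{v}{x}\leq1\}$.

\subsection{Lattice points in the Reeb cone}

\begin{lemma}\label{lem:finite}
On $C$, the minimum in~\eqref{eq:h} is attained on the finite non-empty set
\[
I_0=\Big\{\sum_{j=1}^d a_j\nu_j: 0<a_j\leq1\Big\}\cap\ZZ^{n+1}\subset I(C)\,.
\]
In particular $h$ is continuous, concave, piecewise linear and positive on $C\setminus\{0\}$, and
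$\Omega_C=\bigcup_{v\in I_0}\Delta_v$.
\end{lemma}

\begin{proof}
The vectors positive on $C$ form the interior of the cone generated by the $\nu_j$. So they are the
combinations $v=\sum a_j\nu_j$ with all $a_j>0$. If such a $v$ is integral, then
$v-\sum(\lceil a_j\rceil-1)\nu_j$ lies in $I_0$ and is at most $v$ on $C$.
\end{proof}

\subsection{Lifting from a facet}

Let $F$ be a facet of a face $G$. Choose $\nu\in\ZZ^{n+1}$ that vanishes on $F$, is non-negative on
$G$ and is primitive as a function on the lattice of $G$. Set
\[
S=\{x\in G:\pair{\nu}{x}=1\}\,.
\]

\begin{lemma}\label{lem:lift}
Let $u\in\ZZ^{n+1}$ be positive on $F$. Then $\pair{u}{\cdot}$ attains its minimum on $S$. There is
$k\in\ZZ$ such that $v=u+k\nu$ is positive on $G$ and $\pair{v}{p}\leq1$ at every minimum point
$p\in S$.
\end{lemma}

\begin{proof}
We have $S=P+F$, where $P$ is the convex hull of the points at which the edges of $G$ not contained
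in $F$ meet $S$. Since $u$ is non-negative on $F$, it attains its minimum $\kappa$ on $S$. Take the
integer $k$ with $0<\kappa+k\leq1$. Then $v$ is positive on $S$, hence on $G\setminus F$, and it
agrees with $u$ on $F$.
\end{proof}

Applying the lemma along a chain of faces from $G$ to $C$, we see that an integral vector that is
positive on $G$ agrees on $G$ with an element of $I(C)$. Therefore
\begin{equation}\label{eq:face}
h\leq\pair{v}{\cdot}\ \text{on}\ G\,,\quad\text{for every $v\in\ZZ^{n+1}$ that is positive on $G$.}
\end{equation}
Since $h$ takes positive integer values at the non-zero lattice points of $C$, the case of an edge
gives
\begin{equation}\label{eq:edge}
h(m)=1\quad\text{for the generator $m$ of every edge of $C$.}
\end{equation}

\subsection{Two-dimensional faces}

Let $G$ be a face of dimension two. We use the Hirzebruch--Jung subdivision of its dual
cone~\cite[Section 10.2]{CLS}. It consists of integral linear functions $u_0,\ldots,u_{\ell+1}$ on
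the lattice of $G$, listed in order, such that $u_0$ and $u_{\ell+1}$ generate the edges of the dual
cone, any two consecutive ones form a basis, and
\begin{equation}\label{eq:HJ}
u_{i-1}+u_{i+1}=b_iu_i\,,\qquad b_i\geq2\,,\qquad i=1,\ldots,\ell\,.
\end{equation}
We have $\ell=0$ exactly when $G$ is generated by a basis of its lattice.

\begin{proposition}\label{prop:2d}
If $\ell\geq1$, then $V(G)=2+\sum_{i=1}^\ell(b_i-2)$.
\end{proposition}

\begin{proof}
An integral function that is positive on $G$ is a non-negative integral combination of two
consecutive $u_i$, in which some $u_i$ with $1\leq i\leq\ell$ appears. With~\eqref{eq:face} this
gives $h=\min(u_1,\ldots,u_\ell)$ on $G$.

Put $\varepsilon_j=1$ for $1\leq j\leq\ell$ and $\varepsilon_0=\varepsilon_{\ell+1}=0$. For
$1\leq i\leq\ell$, the set $\{x\in G: u_i(x)=h(x)=1\}$ is the part of the line $u_i=1$ on which
$u_j\geq\varepsilon_j$ for all $j$. It suffices to impose this for $j=i\pm1$. Indeed,
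by~\eqref{eq:HJ} the inequalities $u_{j+1}\geq u_j\geq1$ imply $u_{j+2}\geq u_{j+1}$, and the same
holds for decreasing indices. On that line $u_{i-1}+u_{i+1}=b_i$, so we get a segment of lattice
length $b_i-\varepsilon_{i-1}-\varepsilon_{i+1}$. The triangle over it with apex $0$ has this
normalized area. These triangles cover $\Omega_C\cap G$ and have disjoint interiors, and their areas
add up to $\sum b_i-2(\ell-1)$.
\end{proof}

\section{Toric contact manifolds}\label{sec:toric}

Here we collect what we need from Lerman's classification~\cite{Lerman}. All contact structures are
co-oriented, and all contact forms induce the given co-orientation.

The symplectization of $(M,\xi)$ is the set $W\subset T^*M$ of positive covectors with kernel $\xi$.
It carries the tautological form $\lambda$ and the symplectic form $\omega=d\lambda$. A contact action
of $\TT^{n+1}$ lifts to $W$. We write $X_v$ for the vector field generated by $v\in\RR^{n+1}$, both
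on $M$ and on $W$. The moment map $\mu:W\to\RR^{n+1}$ is given by $\pair{v}{\mu}=\lambda(X_v)$. With
the convention $\iota_{X}\omega=-dH$, the Hamiltonian vector field of $\pair{v}{\mu}$ is $X_v$. The
moment cone is $\mu(W)\cup\{0\}$.

\begin{definition}\label{def:good}
A cone $C$ as in Section~\ref{sec:cones} is \emph{good} if, for every non-zero face, the normals
$\nu_j$ of the facets containing it are part of a basis of $\ZZ^{n+1}$.
\end{definition}

\begin{theorem}[\cite{Lerman}]\label{thm:lerman}
Taking moment cones identifies good toric contact manifolds with good cones. The symplectization $W$
of $(M_C,\xi_C)$ has the following properties.
\begin{enumerate}
\item The map $\mu$ induces a homeomorphism $W/\TT^{n+1}\to C\setminus\{0\}$.
\item The stabilizer of a point over the relative interior of a face $G$ is the subtorus with Lie
algebra $G^\perp$.
\item There are action-angle coordinates $\mu^{-1}(\inte C)\cong\inte C\times\TT^{n+1}$, in which
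$\mu=x$ and $\omega=\sum dx_j\wedge d\theta_j$.
\end{enumerate}
\end{theorem}

A contact form $\alpha$ is a section of $W\to M_C$. It identifies $W$ with $\RR^+\times M_C$ and
$\lambda$ with $t\alpha$, and its Reeb vector field $R_\alpha$ is the Hamiltonian vector field of $t$
along $\{t=1\}$. If $\alpha$ is invariant, then
\[
t=H_\alpha\circ\mu
\]
for a continuous function $H_\alpha$ on $C$. This function is homogeneous of degree one, positive
away from $0$ and smooth on $\inte C$. Conversely, every positive homogeneous function of degree one
that is smooth on a neighbourhood of $C\setminus\{0\}$ restricts to $H_\alpha$ for an invariant form
$\alpha$. For $v\in I(C)$, the function $\pair{v}{\cdot}$ gives a form $\alpha_v$ with Reeb vector
field $X_v$.

Let $\Omega_\alpha=\{x\in C:H_\alpha(x)\leq1\}$. We have
$\omega^{n+1}=(n+1)t^n\,dt\wedge\alpha\wedge(d\alpha)^n$, and $\mu^{-1}(\partial C)$ has measure
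zero. Hence Theorem~\ref{thm:lerman}(3) gives
\begin{equation}\label{eq:volume}
\vol(\alpha)=\int_{\{t\leq1\}}\omega^{n+1}=\Vol(\Omega_\alpha)\,.
\end{equation}

\section{Periods of closed Reeb orbits}

The function $h$ controls $\Tmin$ from both sides. The upper bound is the argument of~\cite{APB},
applied to all circle actions in the Reeb cone, free or not.

\begin{proposition}\label{prop:upper}
Every invariant form $\alpha$ has a closed Reeb orbit, and $\Tmin(\alpha)\,H_\alpha\leq h$ on $C$.
\end{proposition}

\begin{proof}
Let $v\in I(C)$. The function $f=\alpha(X_v)$ on $M_C$ is positive and invariant. Its values are
those of $\pair{v}{\cdot}$ on $\{H_\alpha=1\}$. Invariance of $\alpha$ gives
$\iota_{X_v}d\alpha=-df$, so $X_v=fR_\alpha$ at the minimum points of $f$. The $X_v$-orbit of such a
point consists of minimum points and closes up at time $1$. It is therefore a closed Reeb orbit of
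period $\min f$, possibly multiply covered. Thus $\Tmin(\alpha)\leq\pair{v}{x}$ whenever
$H_\alpha(x)=1$. Minimize over $v$ and use homogeneity.
\end{proof}

\begin{proposition}\label{prop:lower}
Suppose that $H_\alpha$ extends to a smooth homogeneous function on a neighbourhood of
$C\setminus\{0\}$, and that the vector $\nabla H_\alpha(x)$ is positive on $C$ for every
$x\in C\setminus\{0\}$. Then
\[
\Tmin(\alpha)=\min\{h(x):x\in C\,,\ H_\alpha(x)=1\}\,.
\]
\end{proposition}

\begin{proof}
One inequality is Proposition~\ref{prop:upper}. For the other, note that over a point $x$ with
$H_\alpha(x)=1$ the Reeb flow is the action of the one-parameter subgroup generated by
$\nabla H_\alpha(x)$. Suppose that it has a closed orbit of period $T>0$ over $x$, and let $G$ be the
face with $x$ in its relative interior. By Theorem~\ref{thm:lerman}(2) there is $v\in\ZZ^{n+1}$ with
\[
T\,\nabla H_\alpha(x)-v\in G^\perp\,.
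\]
Then $v$ is positive on $G$. Euler's identity and~\eqref{eq:face} give
\[
T=T\pair{\nabla H_\alpha(x)}{x}=\pair{v}{x}\geq h(x)\,.\qedhere
\]
\end{proof}

\section{The systolic constant from lattice points}\label{sec:constant}

We now prove Theorem~\ref{thm:constant}, in the following more detailed form.

\begin{theorem}\label{thm:constant2}
Let $C$ be a good cone. Then $\rho(C)=1/V(C)$, and the following are equivalent:
\begin{enumerate}
\item the supremum is attained;
\item $h=\pair{v}{\cdot}$ on $C$ for some $v\in I(C)$;
\item some $v\in I(C)$ generates a free circle action.
\end{enumerate}
In that case the vectors in (2) and (3) coincide, and the maximizers are the multiples of $\alpha_v$.
\end{theorem}

\begin{proof}
The systolic ratio is scale invariant, so let $\alpha$ be an invariant form with $\Tmin(\alpha)=1$.
By Proposition~\ref{prop:upper} we have $H_\alpha\leq h$, that is,
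\begin{equation}\label{eq:inclusion}
\Omega_C\subseteq\Omega_\alpha\,.
\end{equation}
By~\eqref{eq:volume} it follows that $\rho(\alpha)\leq1/V(C)$.

For the opposite inequality, let $I_0$ be as in Lemma~\ref{lem:finite}. For an integer $k\geq1$ let
$\beta_k$ be the invariant form defined by
\[
H_k(x)=\Big(\sum_{v\in I_0}\pair{v}{x}^{-k}\Big)^{-1/k}.
\]
This function is smooth near $C\setminus\{0\}$, and $(\#I_0)^{-1/k}\,h\leq H_k\leq h$ on $C$. Its
gradient is a combination of the elements of $I_0$ with positive coefficients, so it is positive
on~$C$. Proposition~\ref{prop:lower} and~\eqref{eq:volume} then give
\[
\Tmin(\beta_k)\geq1\qquad\text{and}\qquad\vol(\beta_k)\leq(\#I_0)^{(n+1)/k}\,V(C)\,.
\]
Letting $k\to\infty$ we get $\rho(C)=1/V(C)$.

Assume (1), and let $\alpha$ be a maximizer with $\Tmin(\alpha)=1$. The two sets
in~\eqref{eq:inclusion} have the same volume, so $H_\alpha=h$ by continuity and homogeneity. Thus $h$
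is both piecewise linear and smooth on $\inte C$. It follows that $h=\pair{v}{\cdot}$ for some
$v\in I_0$, and that $\alpha=\alpha_v$.

Assume (2). Proposition~\ref{prop:lower} gives $\Tmin(\alpha_v)=1$. The flow of $X_v$ is $1$-periodic
and has no shorter orbit, so it is a free circle action.

Assume (3). Then $\Tmin(\alpha_v)=1$, and~\eqref{eq:inclusion} gives
$\Omega_C\subseteq\Delta_v\subseteq\Omega_C$. Hence $h=\pair{v}{\cdot}$ and $\alpha_v$ is a maximizer.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:lens}]
The lens space $L(p,q)$ is the link of the cyclic quotient singularity of type $\frac1p(1,q)$. The
dual of its moment cone is the cone of that singularity, so the integers in~\eqref{eq:HJ} are the
entries of the expansion of $p/q$~\cite[Section 10.2]{CLS}. Apply Proposition~\ref{prop:2d} and
Theorem~\ref{thm:constant2}.
\end{proof}

\section{Flags of faces and the universal inequality}\label{sec:universal}

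\subsection{A large pyramid}

Fix a flag of faces
\[
\{0\}=G_{-1}\subset G_0\subset G_1\subset\cdots\subset G_n=C\,,\qquad\dim G_j=j+1\,.
\]
Choose a basis $e_0,\ldots,e_n$ of $\ZZ^{n+1}$ such that $e_0,\ldots,e_j$ is a basis of the lattice
of $G_j$ for each $j$, and let $x_0,\ldots,x_n$ be the corresponding coordinates. Since $G_{j-1}$ is
a facet of $G_j$, we can choose the signs so that $x_j\geq0$ on $G_j$. In particular $e_0$ is the
generator of $G_0$.

\begin{proposition}\label{prop:flag}
There are $v\in I(C)$ with $\pair{v}{e_0}=1$ and points $p_0,\ldots,p_n\in\Delta_v$ such that
\[
p_j\in e_j+\spn(e_0,\ldots,e_{j-1})\,,\qquad j=0,\ldots,n\,.
\]
Consequently $V(C)\geq\Vol(\Delta_v)\geq1$.
\end{proposition}

\begin{proof}
Start with $v^{(-1)}=0$, which is positive on $G_{-1}$. Suppose that $v^{(j-1)}\in\ZZ^{n+1}$ is
positive on $G_{j-1}$. Apply Lemma~\ref{lem:lift} to $G_{j-1}\subset G_j$, with $\nu=x_j$. We get an
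integral vector $v^{(j)}$, positive on $G_j$ and equal to $v^{(j-1)}$ on $G_{j-1}$, and a point
$p_j\in G_j$ with $x_j(p_j)=1$ and $\pair{v^{(j)}}{p_j}\leq1$.

Then $v=v^{(n)}$ lies in $I(C)$ and $\pair{v}{p_j}\leq1$ for all $j$. Since $p_0=e_0$ is a lattice
point, $\pair{v}{e_0}=1$. Finally, $\Delta_v$ contains the simplex $\conv(0,p_0,\ldots,p_n)$, whose
normalized volume is $1$.
\end{proof}

\begin{remark}
For simplicial $C$, the existence of $v\in I(C)$ with $\Vol(\Delta_v)\geq1$ is a case of Chalk's
theorem on positive values of products of linear forms~\cite{Chalk}. Macbeath~\cite{Macbeath} gave a
different extension of that theorem to convex sets.
\end{remark}

\subsection{Proof of Theorem~\ref{thm:universal}}

The inequality follows from Theorem~\ref{thm:constant2} and Proposition~\ref{prop:flag}.

Suppose that $\rho(\alpha)=1$. Then $V(C)=1$ and $\alpha$ is a maximizer. So $h=\pair{v}{\cdot}$ for
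some $v\in I(C)$, and $\alpha$ is a multiple of $\alpha_v$. By~\eqref{eq:edge}, $\Omega_C=\Delta_v$
is the convex hull of $0$ and the generators of the edges. A lattice polytope of normalized volume
$1$ is a unimodular simplex. Hence these generators form a basis of $\ZZ^{n+1}$, and $v=(1,\ldots,1)$
in the dual basis. This is the round sphere with its Hopf flow, which does have systolic ratio $1$.

It remains to embed the balls. Assume that $\Tmin(\alpha)=1$ and let
\[
U=\Big\{x\in\RR^{n+1}:x_j>0\,,\ \sum x_j<1\Big\}\times\,]0,1[^{\,n+1}\,,
\]
with the symplectic form $\sum dx_j\wedge d\theta_j$. Every ball with $\pi R^2<1$ embeds
symplectically in $U$, by Traynor's construction~\cite{Traynor} (see also~\cite[Lemma 5.3.1]{Schlenk}).
We embed $U$ by a linear shear, a device used for tori in~\cite{LMS}.

Take action-angle coordinates adapted to the basis $e_0,\ldots,e_n$. Let $A$ be the matrix whose
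columns are the points $p_j$ of Proposition~\ref{prop:flag}. It is upper triangular with ones on the
diagonal. The map
\[
U\to\inte C\times\TT^{n+1}\,,\qquad(x,\theta)\mapsto\big(Ax\,,\,(A^T)^{-1}\theta\bmod\ZZ^{n+1}\big)
\]
is symplectic. Its image lies in $\{t<1\}$, because
\[
H_\alpha(Ax)\leq h(Ax)\leq\pair{v}{Ax}\leq\sum x_j<1\,.
\]
To see that it is injective, suppose that $\theta-\theta'=A^Tk$ with $k\in\ZZ^{n+1}\setminus\{0\}$.
The first non-zero coordinate of $k$ is then also a coordinate of $\theta-\theta'$. This is
impossible, since all coordinates of $\theta-\theta'$ have absolute value less than $1$. \qed

\section{Manifolds other than the sphere}

By Theorem~\ref{thm:constant2}, both parts of Theorem~\ref{thm:topology} are lower bounds for $V(C)$.
We obtain them by using several pyramids at once and controlling how they overlap.

\subsection{Monotonicity under passing to faces}

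\begin{proposition}\label{prop:monotone}
If $F\subseteq G$ are non-zero faces of $C$, then $V(F)\leq V(G)$.
\end{proposition}

\begin{proof}
We may assume that $F$ is a facet of $G$, and we use the notation of Lemma~\ref{lem:lift}. Choose
$u_1,\ldots,u_N\in I(C)$, with distinct restrictions to $\spn F$, such that
$h=\min_i\pair{u_i}{\cdot}$ on $F$. The polytopes
\[
\Pi_i=\{x\in F:\pair{u_i}{x}=h(x)\leq1\}
\]
cover $\Omega_C\cap F$. Let $p_i$ be a minimum point of $u_i$ on $S$, and let $v_i$ be the vector
given by Lemma~\ref{lem:lift}. We have $\pair{v_i}{\cdot}\leq1$ on the pyramid
$\widetilde\Pi_i=\conv(\Pi_i\cup\{p_i\})$, so $\widetilde\Pi_i\subseteq\Omega_C\cap G$
by~\eqref{eq:face}. This pyramid has lattice height one, so its normalized volume equals that of
$\Pi_i$. It remains to show that two different pyramids meet in a set of measure zero.

Let $i\neq j$ and $\varphi=\pair{u_i-u_j}{\cdot}$. Then $\varphi\leq0$ on $\Pi_i$ and $\varphi\geq0$
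on $\Pi_j$. Adding the inequalities $\pair{u_i}{p_i}\leq\pair{u_i}{p_j}$ and
$\pair{u_j}{p_j}\leq\pair{u_j}{p_i}$ gives $\varphi(p_i)\leq\varphi(p_j)$. For $0\leq s\leq1$, the
section of $\widetilde\Pi_i$ by the hyperplane $\pair{\nu}{\cdot}=s$ is $(1-s)\Pi_i+sp_i$. So a point
$y$ of this hyperplane that lies in both pyramids satisfies
\[
s\varphi(p_j)\leq\varphi(y)\leq s\varphi(p_i)\leq s\varphi(p_j)\,.
\]
Thus $\varphi$ is constant on the intersection of the two sections. It is not constant on the
hyperplane, so this intersection has measure zero. Fubini's theorem finishes the proof.
\end{proof}

\subsection{The gap below the sphere}

The next statement is part (1) of Theorem~\ref{thm:topology}.

\begin{theorem}
If $C$ is good and not unimodular, then $V(C)\geq2$.
\end{theorem}

\begin{proof}
By Propositions~\ref{prop:2d} and~\ref{prop:monotone}, we may assume that every two-dimensional face
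is generated by a basis of its lattice.

Let $m$ be the generator of an edge. Since $C$ is good, the normals of the $n$ facets containing $m$
define an isomorphism $\ZZ^{n+1}/\ZZ m\to\ZZ^n$. By our assumption, it sends the generators of the $n$
adjacent edges to the standard basis. So $m$ and its neighbours form a basis of $\ZZ^{n+1}$. As $C$
is not unimodular, it is therefore not simplicial. A cross-section of $C$ is a simple polytope, and a
simple polytope whose two-dimensional faces are all triangles is a simplex. Hence $C$ has a
three-dimensional face $G$ with at least four edges. By Proposition~\ref{prop:monotone} it suffices
to show that $V(G)\geq2$.

List the generators $m_i$ of the edges of $G$ in cyclic order. Any three consecutive ones form a basis
of the lattice of $G$. Let $w_i$ be the integral linear function on $\spn G$ that equals $1$ at
$m_{i-1}$, $m_i$ and $m_{i+1}$. For a fixed $i$, write the points of $\spn G$ as
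$am_{i-1}+bm_{i+1}+cm_i$. Then $a,b\geq0$ on $G$, and the two facets of $G$ containing $m_i$ are
$G\cap\{a=0\}$ and $G\cap\{b=0\}$.

Suppose first that every $w_i$ is positive on $G$. Since $m_i,m_{i+1},m_{i+2}$ is a basis, we have
$m_{i+2}=m_{i-1}+bm_{i+1}+cm_i$ for some integers $b$ and $c$. Both
\[
w_i(m_{i+2})=1+b+c\qquad\text{and}\qquad w_{i+1}(m_{i-1})=1-b-c
\]
are positive integers, so both equal $1$. By~\eqref{eq:face}, $\Omega_C\cap G$ contains the lattice
pyramid with apex $0$ over the quadrilateral $\conv(m_{i-1},m_i,m_{i+1},m_{i+2})$. Its normalized
volume is at least $2$.

Suppose now that $w=w_i$ satisfies $w(q)\leq0$ for some $q\in G\setminus\{0\}$. Since $w$ is positive
on the two facets containing $m_i$, we have $a(q)>0$ and $b(q)>0$. Let $p$ and $p'$ be minimum points
of $w$ on $G\cap\{a=1\}$ and $G\cap\{b=1\}$, and write $w(p)=-\kappa$ and $w(p')=-\kappa'$. Then
$\kappa,\kappa'\geq0$. By Lemma~\ref{lem:lift} and~\eqref{eq:face}, the simplices
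\[
\conv(0,m_i,m_{i+1},p)\qquad\text{and}\qquad\conv(0,m_i,m_{i-1},p')
\]
lie in $\Omega_C\cap G$. Each has normalized volume $1$, so it is enough to separate them by a plane.

The functions $w+\kappa a$ and $w+\kappa'b$ are non-negative on $G$, and they vanish at $p$ and $p'$
respectively. Hence their difference $\kappa a-\kappa'b$ is non-positive at the vertices of the first
simplex and non-negative at those of the second. This separates the simplices unless
$\kappa=\kappa'=0$. In that case $w(q)=0$, and we may choose $p=q/a(q)$ and $p'=q/b(q)$. The
simplices are then separated by the plane $b(q)a=a(q)b$.
\end{proof}

\subsection{The number of edges}

We first refine the volume bound in Proposition~\ref{prop:flag}, by the triangulation argument used
for Blichfeldt's lattice point inequality.

\begin{lemma}\label{lem:count}
Let $v$ be as in Proposition~\ref{prop:flag}, and let $k$ be the number of edges of $C$ whose
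generator $m$ satisfies $\pair{v}{m}=1$. Then $\Vol(\Delta_v)\geq k/(n+1)$.
\end{lemma}

\begin{proof}
These $k\geq1$ generators are the vertices of a lattice polytope $Q\subset\Delta_v$, of some dimension
$s\leq n$. Triangulate $Q$ using its vertices. The triangulation has at least $k-s$ simplices of
dimension $s$.

Call the index of the last non-zero coordinate of a non-zero vector its \emph{pivot}. Let $J$ be the
set of pivots of the vectors in the linear span of $Q$, so that $\#J=s+1$. If $a_0,\ldots,a_s$ are the
vertices of one of the simplices, the lattice that they generate has a basis with pivots $J$. This
basis and the points $p_j$, $j\notin J$, form a triangular matrix with non-zero integers on the
diagonal. Therefore
\[
\conv\big(\{0,a_0,\ldots,a_s\}\cup\{p_j:j\notin J\}\big)\subseteq\Delta_v
\]
has normalized volume at least $1$. Since $\RR^{n+1}=\spn Q\oplus\spn\{p_j:j\notin J\}$, the simplices
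obtained in this way have disjoint interiors. Hence
\[
\Vol(\Delta_v)\geq k-s\geq\max(1,k-n)\geq\frac{k}{n+1}\,.\qedhere
\]
\end{proof}

We can now prove part (2) of Theorem~\ref{thm:topology}.

\begin{theorem}
For every good cone $C$,
\[
V(C)\geq\frac{r(C)}{(n+1)2^{n+1}}\,.
\]
\end{theorem}

\begin{proof}
For the generator $m$ of each edge, choose a flag that starts with this edge. Let $v_m$ and $k_m$ be
the vector and the number given by Proposition~\ref{prop:flag} and Lemma~\ref{lem:count}. Since
$\pair{v_m}{m}=1$, the set
\[
E_m=\big\{\tfrac12(m+x):x\in C\,,\ \pair{v_m}{x}<1\big\}
\]
is contained in $\Delta_{v_m}\subseteq\Omega_C$. By Lemma~\ref{lem:count},
\[
\Vol(E_m)=\frac{\Vol(\Delta_{v_m})}{2^{n+1}}\geq\frac{k_m}{(n+1)2^{n+1}}\,.
\]

Let $y\in E_m\cap E_{m'}$. Then $2y-m'\in C$, so $\pair{v_m}{m'}\leq\pair{v_m}{2y}<2$. This forces
$\pair{v_m}{m'}=1$. Hence the number $N(y)$ of sets $E_{m'}$ that contain a point $y\in E_m$ is at
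most $k_m$. It follows that
\[
V(C)\geq\Vol\Big(\bigcup_mE_m\Big)=\sum_m\int_{E_m}\frac{d\Vol(y)}{N(y)}
\geq\sum_m\frac{\Vol(E_m)}{k_m}\geq\frac{r(C)}{(n+1)2^{n+1}}\,.\qedhere
\]
\end{proof}

\subsection{Example with many edges}\label{ss:many}

For $k\geq1$, let $D\subset\RR^2$ be a lattice polygon with edge vectors
\[
(1,0)\,,\ (k,1)\,,\ (k-1,1)\,,\ \ldots\,,\ (0,1)
\]
followed by their negatives. These $r=2k+4$ vectors are primitive, so the cone $C$ dual to the cone
over $D\times\{1\}$ is good. The generators of its $r$ edges have the form $m_i=(\eta_i,c_i)$, where
the $\eta_i$ are the primitive inward normals of $D$.

Consecutive edge vectors of $D$ have determinant $1$. Hence $C$ is the union of the $r$ unimodular
cones generated by $m_i$, $m_{i+1}$ and $(0,0,1)$. The function $h$ is concave and homogeneous, and it
is at least $1$ at these generators. So $\Omega_C$ meets each of the $r$ cones inside a unimodular
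simplex, and $V(C)\leq r$. For this family we conclude that
\[
\frac1r\leq\rho(C)\leq\frac{24}{r}\,.
\]

\end{document}
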